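\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[An elementary counterexample to the Griffiths conjecture]{An elementary counterexample to the Griffiths conjecture on a product of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Du and Xie that there is an ample rank-two bundle on an abelian surface with no Griffiths-semipositive metric. Our bundle is defined by two explicit linear equations over any product of two curves: its ampleness follows from linear algebra, and the metric is excluded by the maximum principle and the triangle inequality.
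\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Consider a holomorphic vector bundle $E$ over a projective manifold $X$. A smooth Hermitian metric $g$ on $E$, with Chern connection $\nabla$ and curvature $R^g=\nabla^2$, is called \emph{Griffiths semipositive} when
\[
 g\bigl(R^g(\zeta,\bar\zeta)e,e\bigr)\ge0
 \qquad(x\in X,\quad \zeta\in T^{1,0}_xX,\quad e\in E_x),
\]
and \emph{Griffiths positive} when the inequality is strict for nonzero $\zeta$ and $e$. We write $\PP(F)$ for the bundle of lines in a vector bundle $F$. Following Hartshorne \cite{Hartshorne}, ampleness of $E$ means ampleness of the line bundle $\OO_{\PP(E^*)}(1)$.

A Griffiths-positive bundle is ample, and Griffiths \cite{Griffiths} asked whether every ample bundle carries a Griffiths-positive metric. The answer is yes for line bundles, and also over curves \cite{Umemura,CampanaFlenner}. Du--Xie \cite[Theorem~1.1]{DuXie} showed that it is no in general: if $C$ is the elliptic curve $y^2=x^3-x$, then some ample rank-two bundle on $C\times C$ has no Griffiths-semipositive metric. They prove an integral obstruction for all small deformations of a split bundle, and find an ample deformation through the irreducibility of a moduli space of stable sheaves, which rests on theorems of Mukai and Yoshioka. Liu--Wan \cite{LiuWan} extended this method to Finsler metrics and Hirzebruch surfaces, using Walter's irreducibility theorem for prioritary sheaves. A preprint of OpenAI \cite{OpenAI} gives an explicit sequence of ample bundles on $\PP^1\times\PP^1$ which, from an ineffective index on, have no strictly positive metric. That proof passes to a weak limit of plurisubharmonic Hermitian forms and then rules out an invariant measure for a group of M\"obius transformations.

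We reprove the theorem of Du--Xie without moduli spaces, stability, integral identities or limits of metrics. Let $X=C_1\times C_2$ be a product of two compact connected Riemann surfaces, and choose nonconstant holomorphic maps
\[
 [a_0:a_1]\colon C_1\longrightarrow\PP^1,\qquad
 [b_0:b_1]\colon C_2\longrightarrow\PP^1.
\]
Denote by $A$ and $B$ the two resulting pullbacks of $\OO_{\PP^1}(1)$ to $X$. Then $a_0,a_1$ are sections of $A$ without common zero, and $b_0,b_1$ are such sections of $B$. The line bundle $H=A\otimes B$ is ample, being the exterior product of two line bundles of positive degree. For $t\in\C$, let $K_t\subset X\times\C^4$ consist of the solutions $v=(u_0,u_1,w_0,w_1)$ of
\begin{align}
 a_0^9u_0+a_1^9u_1+t\,(a_0^6a_1^3w_0+a_0^3a_1^6w_1)&=0,\label{eq:first}\\
 b_0^9w_0+b_1^9w_1+t\,(b_0^6b_1^3u_0+b_0^3b_1^6u_1)&=0.\label{eq:second}
\end{align}
In other words, $K_t$ is the fibrewise kernel of a holomorphic bundle map $\OO_X^{\oplus4}\to A^9\oplus B^9$.

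\begin{theorem}\label{thm:main}
Let $0<|t|\le10^{-6}$. Then $K_t$ is a holomorphic vector bundle of rank two on $X$, and
\[
 E_t=(K_t\otimes H)^*
\]
is ample but carries no smooth Griffiths-semipositive Hermitian metric, hence no Griffiths-positive one.
\end{theorem}

The case $C_1=C_2=C$, with both maps to $\PP^1$ given by the function $x$, yields \cite[Theorem~1.1]{DuXie}.

The obstruction comes from the split bundle $E_0^*=(A^{-8}\otimes B)\oplus(A\otimes B^{-8})$. Its first summand is positive along $C_2$ and its second along $C_1$. For small $t$, a trace of this positivity remains. With respect to a reference norm, each unit vector of $E_t^*$ is a sum of two vectors which extend holomorphically over bordered curves, one in each factor, with boundary norm at most $4/9$. If $M$ is the largest ratio of a seminegatively curved norm to the reference norm, the maximum principle then gives $M\le\frac89M$.

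Ampleness appears as soon as $t\ne0$. Equation \eqref{eq:first} makes $E_t$ a quotient of three copies of $A^2\otimes B^{-1}$, and \eqref{eq:second} makes it a quotient of three copies of $A^{-1}\otimes B^2$. The product of these line bundles is $H$, so $E_t\otimes E_t$ is a quotient of $H^{\oplus9}$.

Although we use no result of \cite{DuXie,LiuWan,OpenAI}, several of the ideas appear there first. The plan of perturbing a sum of two line bundles, each negative in some direction, is due to Du--Xie. Liu--Wan observed that the triangle inequality can replace the Hermitian condition in the obstruction. The argument of \cite{OpenAI} also combines power maps with a twist, applies the maximum principle along the two rulings, and derives ampleness from two exact sequences involving line bundles with ample product. What we add is the system \eqref{eq:first}--\eqref{eq:second} and the direct verification of its two properties.

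\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:obstruction} shows that $K_t$ is a vector bundle and excludes semipositive metrics on $E_t$. Section~\ref{sec:ample} establishes ampleness and concludes the proof. Section~\ref{sec:question} records a question suggested by the example.

\section{The maximum principle near a split bundle}\label{sec:obstruction}

Throughout this section $|t|\le10^{-6}$, and $|v|_\infty$ is the largest modulus of a coordinate of $v\in\C^4$.

\subsection{Local frames}

Given a point $(p,q)\in X$, choose $i,j\in\{0,1\}$ so that the nonconstant meromorphic functions $\xi=a_i/a_{1-i}$ on $C_1$ and $\eta=b_j/b_{1-j}$ on $C_2$ satisfy
\begin{equation}\label{eq:centre}
 |\xi(p)|\le1,\qquad|\eta(q)|\le1.
\end{equation}
The set
\[
 D=\{|\xi|\le3\}\times\{|\eta|\le3\}\subset X
\]
is a compact neighbourhood of $(p,q)$ on which $a_{1-i}$ and $b_{1-j}$ have no zeros.

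\begin{lemma}\label{lem:frames}
The set $K_t$ is a holomorphic subbundle of rank two of $X\times\C^4$. For any $(p,q)$ and $i,j$ as above, the coordinates $(u_i,w_j)$ trivialise $K_t$ near $D$, and every $v\in K_t|_D$ satisfies
\begin{equation}\label{eq:bound}
 |v|_\infty\le\tfrac43\max\bigl(|u_i|,\,|\xi^9u_i|,\,|w_j|,\,|\eta^9w_j|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Divide \eqref{eq:first} by $a_{1-i}^9$ and \eqref{eq:second} by $b_{1-j}^9$. On $D$, each of the resulting monomials in $\xi$ or $\eta$ has modulus at most $3^9$. Since $2\cdot3^9|t|<\frac14$, we obtain
\[
 |u_{1-i}+\xi^9u_i|\le\tfrac14|v|_\infty,\qquad
 |w_{1-j}+\eta^9w_j|\le\tfrac14|v|_\infty.
\]
If $m$ denotes the maximum in \eqref{eq:bound}, all four coordinates of $v$ therefore have modulus at most $m+\frac14|v|_\infty$. This proves \eqref{eq:bound}.

By \eqref{eq:bound}, the map $v\mapsto(u_i,w_j)$ is injective on each fibre of $K_t$ over $D$. Such a fibre is cut out of $\C^4$ by two linear equations, so it has dimension exactly two and the map is bijective. As $(p,q)$ was arbitrary, $K_t$ is the kernel of a holomorphic bundle map of constant rank, hence a holomorphic subbundle. The bundle map $(u_i,w_j)\colon K_t\to\OO_X^{\oplus2}$ is invertible over $D$, and so also near $D$.
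\end{proof}

\subsection{The obstruction}

Put $F=K_t\otimes H=E_t^*$. As a reference norm on $F$ we take
\[
 N(v\otimes\sigma)=\frac{|v|_\infty\,|\sigma|}{\max_{k,l\in\{0,1\}}|a_kb_l|}
 \qquad(v\in K_t,\ \sigma\in H\text{ over the same point}).
\]
The moduli of $\sigma$ and $a_kb_l$ are computed in a local frame of $H$, and the quotient does not depend on that frame. Thus $N$ is continuous on $F$ and is a norm on each fibre.

\begin{proposition}\label{prop:obstruction}
For $|t|\le10^{-6}$, no smooth Hermitian metric on $E_t$ is Griffiths semipositive.
\end{proposition}

\begin{proof}
Suppose there is such a metric, and let $h$ be the dual metric on $F$, with norm $\norm{\cdot}$. Duality reverses the sign of the curvature. Hence a holomorphic section $s$ of $F$ along a curve with local coordinate $z$ satisfies
\[
 \partial_z\partial_{\bar z}\norm s^2
 =\norm{\nabla_{\partial_z}s}^2-h\bigl(R^h(\partial_z,\partial_{\bar z})s,s\bigr)\ge0,
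\]
that is, $\norm s^2$ is subharmonic.

The ratio $\norm\cdot/N$ is a positive continuous function on the compact space $\PP(F)$. Let $M>0$ be its maximum, attained over a point $(p,q)$, and choose $i,j,\xi,\eta,D$ for this point as above. By Lemma~\ref{lem:frames}, $K_t$ has a holomorphic frame $e_1,e_2$ near $D$ whose coordinates $(u_i,w_j)$ are $(1,0)$ and $(0,1)$, respectively. The section $\sigma=a_{1-i}b_{1-j}$ is a frame of $H$ near $D$, and
\begin{equation}\label{eq:reference}
 N(v\otimes\sigma)=\frac{|v|_\infty}{\max(1,|\xi|)\,\max(1,|\eta|)}.
\end{equation}

Restrict $e_1\otimes\sigma$ to $\{p\}\times\{|\eta|\le3\}$. There $|\xi|\le1$, so \eqref{eq:bound} gives $|e_1|_\infty\le\frac43$. At the points where $|\eta|=3$, formula \eqref{eq:reference} therefore yields
\[
 \norm{e_1\otimes\sigma}\le M\,N(e_1\otimes\sigma)\le\tfrac49M.
\]
The component of $\{|\eta|<3\}$ containing $q$ is not all of $C_2$, because $\eta$ has a pole. Its boundary is thus nonempty and lies in $\{|\eta|=3\}$. The maximum principle for $\norm{e_1\otimes\sigma}^2$ on this component gives the first of the inequalities
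\begin{equation}\label{eq:small}
 \norm{(e_1\otimes\sigma)(p,q)}\le\tfrac49M,\qquad
 \norm{(e_2\otimes\sigma)(p,q)}\le\tfrac49M.
\end{equation}
The second follows in the same way by restricting $e_2\otimes\sigma$ to $\{|\xi|\le3\}\times\{q\}$.

Finally, take $v\in K_t$ over $(p,q)$ with $N(v\otimes\sigma)=1$ and $\norm{v\otimes\sigma}=M$. By \eqref{eq:centre} and \eqref{eq:reference} we have $|v|_\infty=1$, so $v=u_ie_1+w_je_2$ with $|u_i|,|w_j|\le1$. The triangle inequality and \eqref{eq:small} give
\[
 M=\norm{v\otimes\sigma}\le\tfrac49M+\tfrac49M<M,
\]
which is absurd.
\end{proof}

\begin{remark}\label{rem:norms}
The proof applies unchanged to any continuous function on $F$ which is a norm on each fibre and has plurisubharmonic square. So $F$ carries no such norm; compare the obstruction of Liu--Wan \cite[Section~3]{LiuWan} for smooth norms.
\end{remark}

\section{Ampleness from the tensor square}\label{sec:ample}

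The coefficients of \eqref{eq:first} are, up to the factor $t$, the four cubic monomials in $a_0^3$ and $a_1^3$. We solve the equation by means of the classical linear syzygies among these monomials.

\begin{proposition}\label{prop:ample}
For $0<|t|\le10^{-6}$, the bundle $E_t\otimes E_t$ is a quotient of $H^{\oplus9}$, and $E_t$ is ample.
\end{proposition}

\begin{proof}
The sections $\alpha=a_0^3$ and $\beta=a_1^3$ of $A^3$ have no common zero. In terms of them, \eqref{eq:first} reads
\[
 \alpha^3u_0+\alpha^2\beta\,(tw_0)+\alpha\beta^2\,(tw_1)+\beta^3u_1=0,
\]
and defines a hyperplane in $\C^4$ at each point of $X$. Since $t\ne0$, the formula
\[
 (u_0,\ tw_0,\ tw_1,\ u_1)
 =(\beta c_1,\ \beta c_2-\alpha c_1,\ \beta c_3-\alpha c_2,\ -\alpha c_3)
\]
defines a bundle map $(A^{-3})^{\oplus3}\to\OO_X^{\oplus4}$, $(c_1,c_2,c_3)\mapsto v$. Substitution shows that its image lies in that hyperplane. It is injective on each fibre: use the first three entries where $\beta\ne0$, and the last three where $\alpha\ne0$. Its image is therefore the whole hyperplane, and $K_t$ is identified with a subbundle of $(A^{-3})^{\oplus3}$. In the same way, \eqref{eq:second} identifies $K_t$ with a subbundle of $(B^{-3})^{\oplus3}$.

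The tensor product of these two inclusions embeds $K_t\otimes K_t$ as a subbundle of $(H^{-3})^{\oplus9}$. For $F=K_t\otimes H=E_t^*$ we obtain a subbundle
\begin{equation}\label{eq:square}
 F\otimes F\subset(H^{-1})^{\oplus9},
\end{equation}
and dualising proves the first assertion.

Now consider the holomorphic map over $X$
\[
 \PP(F)\longrightarrow\PP\bigl((H^{-1})^{\oplus9}\bigr)=X\times\PP^8,
 \qquad[f]\longmapsto[f\otimes f].
\]
It embeds each fibre as a conic, so it is a closed embedding. The tautological subbundle of the target is $H^{-1}\boxtimes\OO_{\PP^8}(-1)$, and its pullback is $\OO_{\PP(F)}(-2)$. Thus $\OO_{\PP(F)}(2)$ is the restriction of the ample line bundle $H\boxtimes\OO_{\PP^8}(1)$ to a submanifold. Hence $\OO_{\PP(F)}(1)$ is ample, which means that $E_t$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:frames}, $K_t$ and $E_t$ are holomorphic vector bundles of rank two. The bundle $E_t$ is ample by Proposition~\ref{prop:ample}, and has no smooth Griffiths-semipositive Hermitian metric by Proposition~\ref{prop:obstruction}.
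\end{proof}

\section{A Question on Symmetric Powers}\label{sec:question}

Quotients of Griffiths-positive bundles are Griffiths positive \cite[Ch.~VII, Proposition~(6.10)]{Demailly}. By Proposition~\ref{prop:ample}, the bundles $E_t\otimes E_t$ and $\Sym^2E_t$ are therefore Griffiths positive, although $E_t$ is not even semipositive. More generally, if $E$ is an ample bundle and $L$ an ample line bundle, then $\Sym^mE\otimes L^{-1}$ is globally generated for large $m$ \cite{Hartshorne}, so $\Sym^mE$ is Griffiths positive. We do not know whether the exponent can be chosen independently of $E$.

\begin{question}
Is there an integer $m\ge2$ such that $\Sym^mE$ carries a Griffiths-positive metric for every ample rank-two bundle $E$ on every smooth projective surface?
\end{question}

\end{document}
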